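\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=38mm, left=30mm, right=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{gl-thm}{Glasner's Theorem}
\newtheorem*{main-thm}{Diagonal Orbit Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Diagonal orbits and weakly mixing measures]
{Diagonal orbits and weakly mixing measures:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the measure-theoretic version of Glasner's theorem, due to Kwietniak,
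Li, Oprocha and Ye, directly from the definition of weak mixing. The key step
compares a function with a single translate of itself. It needs no ergodic
theorem, no joinings and no van der Corput lemma. The proof also shows that
the set of good points is residual, which those authors left open. We add a
direct construction of a $C$-set with zero Banach density.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the orbit of a diagonal point $(x,\dotsc,x)$ under
$T\times T^2\times\dotsb\times T^d$, where $T$ is a continuous map of a compact
metric space $X$. The basic topological result appeared in \cite{G94}.

\begin{gl-thm}
Let $T$ be a minimal, topologically weakly mixing homeomorphism. For all $x$ in
a residual subset of $X$ and all $d\in\N$, the orbit of $(x,\dotsc,x)$ under
$T\times T^2\times\dotsb\times T^d$ is dense in $X^d$.
\end{gl-thm}

In 2015, Kwietniak, Li, Oprocha and Ye found a counterpart for invariant
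measures \cite[Theorem~3.18]{KLOY}. It is the first of the two results singled
out in their abstract, and we regard it as the main theorem of their paper. The
name used here is only for ease of reference.

\begin{main-thm}
Suppose that $T$ preserves a weakly mixing Borel probability measure $\mu$ with
full support. Then some Borel set $X_0$ with $\mu(X_0)=1$ has the following
property. Whenever $x\in X_0$, $d\in\N$ and $U_1,\dotsc,U_d\subset X$ are
non-empty and open, the set
\[
\{n\in\N\colon T^nx\in U_1,\ T^{2n}x\in U_2,\ \dotsc,\ T^{dn}x\in U_d\}
\]
has positive upper density.
\end{main-thm}

The proof in \cite{KLOY} quotes Furstenberg's theorem on weak mixing of all
orders \cite[Theorem~2.2]{F77}, and then runs an exhaustion argument over finite
open covers. The difficulty lies in the quoted theorem, so a simpler proof has
to deal with that part as well.

We know three proofs of Furstenberg's theorem, all by induction on $d$. The
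original one, from 1977, applies the mean ergodic theorem to
$T\times\dotsb\times T^d$ and transfers the conclusion to the diagonal measure.
The usual textbook proof rests on the van der Corput lemma in a Hilbert space
(see \cite{B87}). The shortest is due to Ryzhikov (see \cite[Section~2.1.1]{R06}
and \cite[Section~3]{R11}). It extracts a limit joining by compactness and
identifies it using the disjointness of the identity from ergodic systems, which
is deduced from an ergodic theorem. Combined with Fatou's lemma, it gives the
simplest earlier route to the Diagonal Orbit Theorem known to us. In each of
these proofs the induction step averages many translates of a function and lets
their number tend to infinity.

In Section~3 we show that one translate is enough. Let $c$ be the best constant
with which the $L^2$ norm of a function of mean zero bounds its averages along
diagonal orbits. The induction hypothesis gives $c\le1$. Adding an almost
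orthogonal translate to the function doubles the averages, but multiplies the
norm by only about $\sqrt2$. Hence $c\le c/\sqrt2$, and so $c=0$.

The simplification consists in this observation replacing all the tools listed
above. If those tools are granted for free, Ryzhikov's argument is about as
short as ours. The proof below, however, is complete as written: beyond the
definition of weak mixing it uses only elementary measure theory. It also gives
an explicit lower bound for the upper density and shows that $X_0$ can be taken
to be a dense $G_\delta$ set. This answers the question raised in
\cite[Remark~3.19]{KLOY}.

The inductive scheme, including the change of variable \eqref{eq:change} and the
use of \eqref{eq:square}, is Furstenberg's \cite{F77}. The gain obtained by
averaging two vectors is the idea behind Garrett Birkhoff's convexity proof of
the mean ergodic theorem \cite{B39}. We have not seen the two combined in this
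way.

The other result singled out in \cite{KLOY} is a new proof of Hindman's theorem
\cite{H09} that a $C$-set can have zero Banach density. Hindman's proof uses
idempotent ultrafilters, and the one in \cite{KLOY} relies on the dynamical
characterization of $C$-sets from \cite{Li2012}. In Section~4, which is
independent of Section~3, we obtain this theorem from the pigeonhole principle.

\section{Preliminaries}

Here we fix the notation.

\subsection{Subsets of positive integers}
We write $\N=\{1,2,\dotsc\}$. The \emph{upper density} and the \emph{upper
Banach density} of $R\subset\N$ are
\[
\overline{d}(R)=\limsup_{N\to\infty}\frac{\#(R\cap[1,N])}{N},\qquad
BD^*(R)=\limsup_{N\to\infty}\ \sup_{M\ge0}\frac{\#(R\cap[M+1,M+N])}{N}.
\]

\subsection{Dynamical systems and invariant measures}
Throughout, a \emph{dynamical system} $(X,T)$ is a continuous, not necessarily
invertible, map $T$ of a compact metric space $X$. A $T$-invariant Borel
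probability measure $\mu$ has \emph{full support} if it is positive on all
non-empty open sets. It is \emph{weakly mixing} if for all Borel sets
$A,B\subset X$ we have
\begin{equation}\label{eq:wm}
\lim_{K\to\infty}\frac1K\sum_{k=1}^K
\bigl|\mu(A\cap T^{-k}B)-\mu(A)\mu(B)\bigr|=0.
\end{equation}

When $d\in\N$ is fixed, we put $S=T\times T^2\times\dotsb\times T^d$. This map
preserves the product measure $\mu^d$ on $X^d$. The symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ without a subscript refer to the
real space $L^2(\mu^d)$.

A \emph{box} is a product $B_1\times\dotsb\times B_d$ of Borel subsets of $X$.
Let $\E_d$ be the real linear span of the indicator functions of boxes.
Intersections and $S$-preimages of boxes are boxes, so $\E_d$ is closed under
products and under $F\mapsto F\circ S$. It contains the constants and, by
inclusion--exclusion, the indicator function of every finite union of boxes.

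\section{Diagonal orbits}

In this section $(X,T)$ is a dynamical system and $\mu$ is a weakly mixing
$T$-invariant Borel probability measure on $X$.

\subsection{Diagonal averages and their basic properties}

\begin{defn}
For a bounded Borel function $F$ on $X^d$, $N\in\N$ and $x\in X$, let
\[
A_NF(x)=\frac1N\sum_{n=1}^NF(T^nx,T^{2n}x,\dotsc,T^{dn}x).
\]
\end{defn}

The square of an average is at most the average of the squares, so
\begin{equation}\label{eq:square}
(A_NF)^2\le A_N(F^2).
\end{equation}
Replacing $F$ by $F\circ S^k$ shifts the range of summation by $k$, so
\begin{equation}\label{eq:shift}
\bigl|A_N(F\circ S^k)-A_NF\bigr|\le\frac{2k}{N}\sup|F|.
\end{equation}
Finally, if $d\ge2$, then $T^{-n}B_1\cap\dotsb\cap T^{-dn}B_d$ is the preimage
under $T^n$ of the set $B_1\cap T^{-n}B_2\cap\dotsb\cap T^{-(d-1)n}B_d$. As
$\mu$ is invariant, we get
\begin{equation}\label{eq:change}
\int_XA_N\one_{B_1\times\dotsb\times B_d}\,d\mu
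=\int_{B_1}A_N\one_{B_2\times\dotsb\times B_d}\,d\mu.
\end{equation}

Weak mixing is used only in the next lemma, which is a standard computation.

\begin{lem}\label{lem:translate}
If $F\in\E_d$ and $\int F\,d\mu^d=0$, then
$\inf_{k\in\N}\|F+F\circ S^k\|\le\sqrt2\,\|F\|$.
\end{lem}

\begin{proof}
Take boxes $P=P_1\times\dotsb\times P_d$ and $Q=Q_1\times\dotsb\times Q_d$. The
number
\[
\langle\one_P,\one_Q\circ S^k\rangle=\prod_{i=1}^d\mu(P_i\cap T^{-ik}Q_i)
\]
differs from $\mu^d(P)\mu^d(Q)$ by at most $\sum_{i=1}^de_i(ik)$, where
$e_i(k)=|\mu(P_i\cap T^{-k}Q_i)-\mu(P_i)\mu(Q_i)|$. By \eqref{eq:wm} we have
$\frac1K\sum_{k\le K}e_i(ik)\le\frac1K\sum_{k\le iK}e_i(k)\to0$ for each $i$.
By bilinearity it follows that
\[
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\langle F,F\circ S^k\rangle
=\Bigl(\int F\,d\mu^d\Bigr)^2=0.
\]
Thus $\inf_k\langle F,F\circ S^k\rangle\le0$. It remains to note that
$\|F+F\circ S^k\|^2=2\|F\|^2+2\langle F,F\circ S^k\rangle$.
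\end{proof}

\subsection{Convergence of diagonal averages}
The following statement is Furstenberg's theorem for step functions. Its proof
is the main point of this note.

\begin{prop}\label{prop:mean}
For every $d\in\N$ and $F\in\E_d$, the averages $A_NF$ converge in $L^2(\mu)$ to
the constant $\int F\,d\mu^d$.
\end{prop}

\begin{proof}
We use induction on $d$. First observe that
\begin{equation}\label{eq:integral}
\lim_{N\to\infty}\int_XA_NF\,d\mu=\int F\,d\mu^d
\qquad\text{for every }F\in\E_d.
\end{equation}
By linearity it is enough to check this for indicators of boxes. For $d=1$ it is
the invariance of $\mu$, and for $d\ge2$ it follows from \eqref{eq:change} and
the induction hypothesis.

Put $q(F)=\limsup_{N\to\infty}\|A_NF\|_{L^2(\mu)}$. By \eqref{eq:square}, and by
\eqref{eq:integral} applied to $F^2$, we have $q(F)\le\|F\|$. Hence there is a
least $c\in[0,1]$ such that
\[
q(F)\le c\,\|F\|\qquad\text{for all }F\in\E_d\text{ of mean zero.}
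\]
If $F\in\E_d$ has mean zero, then so does $F+F\circ S^k\in\E_d$, and
\eqref{eq:shift} gives
\[
2q(F)=q(F+F\circ S^k)\le c\,\|F+F\circ S^k\|\qquad\text{for every }k\in\N.
\]
By Lemma~\ref{lem:translate}, $q(F)\le(c/\sqrt2)\|F\|$. The minimality of $c$
forces $c\le c/\sqrt2$, that is, $c=0$. So $q(F-\int F\,d\mu^d)=0$ for every
$F\in\E_d$.
\end{proof}

\subsection{The set of points with dense diagonal orbits}
We can now prove the Diagonal Orbit Theorem, in a slightly stronger form.

\begin{thm}\label{thm:main}
There is a $G_\delta$ set $X_0\subset X$ with $\mu(X_0)=1$ such that
\[
\overline{d}\bigl(\{n\in\N\colon(T^nx,T^{2n}x,\dotsc,T^{dn}x)\in V\}\bigr)
\ge\mu^d(V)
\]
for every $x\in X_0$, every $d\in\N$ and every open set $V\subset X^d$. If $\mu$
has full support, then $X_0$ is dense, and for $V=U_1\times\dotsb\times U_d$
with all $U_i$ non-empty and open the bound equals
$\mu(U_1)\dotsb\mu(U_d)>0$.
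\end{thm}

\begin{proof}
The upper density in question is $\limsup_NA_N\one_V(x)$. Fix a countable base
of $X$, and let $\W_d$ be the countable family of finite unions of boxes in
$X^d$ with sides in this base. For $W\in\W_d$ put
\begin{align*}
X_W&=\bigl\{x\in X\colon\limsup_{N\to\infty}A_N\one_W(x)\ge\mu^d(W)\bigr\}\\
&=\bigcap_{m=1}^\infty\bigcup_{N=m}^\infty
\bigl\{x\in X\colon A_N\one_W(x)>\mu^d(W)-\tfrac1m\bigr\}.
\end{align*}
Since $W$ is open, each $A_N\one_W$ is lower semicontinuous, so $X_W$ is a
$G_\delta$ set. By Proposition~\ref{prop:mean}, a subsequence of $A_N\one_W$
converges to $\mu^d(W)$ almost everywhere, so $\mu(X_W)=1$. Therefore
$X_0=\bigcap_{d\in\N}\bigcap_{W\in\W_d}X_W$ is a $G_\delta$ set of full measure.

Every open set $V\subset X^d$ is the union of an increasing sequence of sets
$W_j\in\W_d$. For $x\in X_0$ we obtain
\[
\limsup_{N\to\infty}A_N\one_V(x)\ge\sup_j\mu^d(W_j)=\mu^d(V).
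\]
If $\mu$ has full support, then non-empty open sets have positive measure, and
in particular they meet $X_0$. This gives the last assertion.
\end{proof}

\begin{rem}
The set constructed in the proof of \cite[Theorem~3.18]{KLOY} consists of the
points $x$ such that for every $d$ there are finite open covers of $X$, of
arbitrarily small mesh, all of whose $d$-fold boxes are visited by the orbit of
$(x,\dotsc,x)$ with positive upper density. It contains our $X_0$. Hence it is
residual, which settles the question in \cite[Remark~3.19]{KLOY}.
\end{rem}

\begin{rem}
Theorem~\ref{thm:main} makes no claim about lower density. The recent preprint
\cite{O26} asserts that diagonal averages converge almost everywhere when $T$ is
invertible and strongly mixing. That statement does not cover all weakly mixing
measures, and we do not use it.
\end{rem}

\section{A \texorpdfstring{$C$}{C}-set with zero Banach density}

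The notion of a $C$-set comes from the strong Central Sets Theorem of De,
Hindman and Strauss \cite{DHS08}. We allow integer-valued sequences in the
definition, which can only make the condition harder to satisfy.

\begin{defn}\label{def:C}
A set $C\subset\N$ is a \emph{$C$-set} if to every non-empty finite set $G$ of
sequences $f\colon\N\to\Z$ one can assign $\alpha(G)\in\N$ and a non-empty
finite set $H(G)\subset\N$ so that, with
$b(G,f)=\alpha(G)+\sum_{t\in H(G)}f(t)$, the following conditions hold:
\begin{enumerate}
\item $\max H(F)<\min H(G)$ whenever $\emptyset\ne F\subsetneq G$;
\item $b(G_1,f_1)+\dotsb+b(G_m,f_m)\in C$ whenever $m\in\N$,
$G_1\subsetneq\dotsb\subsetneq G_m$ and $f_i\in G_i$ for each $i$.
\end{enumerate}
\end{defn}

Every integer $n\ge0$ has a unique factorial expansion
$n=\sum_{k\ge1}c_k(n)\,k!$ with digits $c_k(n)\in\{0,\dotsc,k\}$, namely
$c_k(n)=\lfloor n/k!\rfloor\bmod(k+1)$. Let
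\[
C=\{n\in\N\colon c_k(n)\ne k\text{ for every }k\in\N\}.
\]
This is a variant of Hindman's example \cite{H09}, in which certain blocks of
binary digits may not consist of ones only. The recursion on $\#G$ used below is
modelled on \cite{DHS08}.

\begin{lem}\label{lem:digits}
Let $P$ be a non-empty set of at most $K$ integers, all divisible by $K!$. Then
$a+P\subset C$ for some $a\in\N$ divisible by $K!$.
\end{lem}

\begin{proof}
Choose a positive multiple $a_K$ of $K!$ with $a_K+P\subset\N$, and then
$L\ge K$ with $a_K+\max P<L!$. For $k=K,\dotsc,L$ in turn, put
$a_{k+1}=a_k+t_k\,k!$, where $t_k\in\{0,\dotsc,k\}$ is such that
$c_k(a_{k+1}+p)\ne k$ for all $p\in P$. This is possible because each $p$
excludes exactly one of the $k+1>K$ values of $t_k$. Later steps add multiples
of $(k+1)!$ and leave the $k$-th digit unchanged.

Let $a=a_{L+1}$ and $p\in P$. The digits of $a+p$ in positions $k<K$ vanish, and
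those in positions $K\le k\le L$ differ from $k$ by construction. As
$\sum_{k\le L}k\cdot k!<(L+1)!$, we have $a+p<2(L+1)!$. So the digits in
positions $k>L$ are at most $1<k$. Thus $a+p\in C$.
\end{proof}

\begin{thm}\label{thm:C}
The set $C$ is a $C$-set and $BD^*(C)=0$.
\end{thm}

\begin{proof}
The condition that $c_k(n)\ne k$ for all $k\le K$ allows exactly $K!$ residue
classes modulo $(K+1)!$. Hence $BD^*(C)\le1/(K+1)$ for every $K$.

We define $\alpha(G)$ and $H(G)$ by recursion on $\#G$. Assume that this has
been done for all non-empty $F\subsetneq G$, and that
Definition~\ref{def:C}(2) holds for chains ending in such sets. In particular,
the finitely many numbers $b(F,f)$ with $f\in F\subsetneq G$ are positive.
Choose $K\ge\#G$ such that $K!$ exceeds their sum.

The vectors $\bigl(\sum_{t=1}^nf(t)\bmod K!\bigr)_{f\in G}$ take only finitely
many values. So two of them coincide, for some $n<n'$ with $n\ge\max H(F)$ for
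all non-empty $F\subsetneq G$. Put $H(G)=\{n+1,\dotsc,n'\}$. Then condition (1)
holds, and the sums $\sum_{t\in H(G)}f(t)$ with $f\in G$ are divisible by $K!$.
Lemma~\ref{lem:digits} provides $\alpha(G)$ such that every $b(G,f)$ with
$f\in G$ is a multiple of $K!$ belonging to $C$.

Consider a sum as in condition (2) with $G_m=G$, and write it as $s+b(G,f_m)$.
Then $s\in C\cup\{0\}$ by the recursion hypothesis, and $s<K!$ by the choice of
$K$. The digits of the sum are therefore those of $s$ in positions $k<K$ and
those of $b(G,f_m)$ in positions $k\ge K$. Hence the sum belongs to $C$.
\end{proof}

\end{document}
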